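\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\def\step#1#2{\par\smallskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\\}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Rop}{Rop}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}

\title{On the ropelength of composite links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The connect sum conjecture predicts that each connected sum saves at least $4\pi-4$ units of rope. We disprove it for links, and we show that ropelength is not even subadditive: a composite link can be longer than the sum of its prime factors by a fixed percentage, and tying a knot $K$ into a link can cost more than $(1+c)\Rop(K)$, with $c>0$ fixed and $\Rop(K)$ arbitrarily large. We also prove that no excess of this order is possible when all the factors are knots.
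\end{abstract}

\maketitle

\section{Introduction}

The \emph{thickness} of a $C^1$ link $\gamma\subseteq\R^3$ is the largest $\tau\geq 0$ such that
\begin{equation}\label{thick}
2\tau\dist(y,T_x\gamma)\leq |x-y|^2\qquad \forall\, x,y\in\gamma\,,
\end{equation}
where $T_x\gamma$ is the tangent line at $x$. It coincides with the radius of the widest embedded normal tube around $\gamma$, see~\cite{CKS}. We call $\gamma$ \emph{thick} if $\tau\geq 1$. The \emph{ropelength} $\Rop(L)$ of a link type $L$ is the least length of a thick link of type $L$, and a link realising this minimum is called \emph{tight}.

We are interested in the behaviour of ropelength under connected sum. When two tight links are spliced, two arcs are discarded, so one expects to save some rope. On the basis of numerical experiments on composite knots, Katritch, Olson, Pieranski, Dubochet and Stasiak~\cite{KOPDS} proposed in 1997 that, for non-trivial factors,
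\begin{equation}\label{conj}
\Rop(L_1\#L_2)\leq \Rop(L_1)+\Rop(L_2)-(4\pi-4)\,.
\end{equation}
This is known as the \emph{connect sum conjecture}. Cantarella, Kusner and Sullivan~\cite[Section~3]{CKS} considered it for composite links, and found infinite families of tight links which confirm it. For instance, equality holds when two Hopf links are summed to a chain of three rings. Later, Cantarella, LaPointe and Rawdon~\cite{CLR} tightened $544$ composite knots and found good agreement with~\eqref{conj}, while remarking that its validity for very complicated knots would need a different explanation. As far as we know, no counterexample to~\eqref{conj} has been proved, and it was not known whether ropelength is subadditive.

Let $H_n$ be the $(n,n)$-torus link, that is, the union of $n\geq 2$ fibres of the Hopf fibration. Its components are unknotted and any two of them are linked, so $H_n$ is prime. Given a link $K$ with a marked component, we write $H_n[K]$ for the link obtained by summing one copy of $K$ to each component of $H_n$. We prove the following.

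\begin{main}[Ropelength is not subadditive]\label{A}
There exist $c>0$, links $K_j$ with $\Rop(K_j)\to\infty$, and integers $n_j$, such that
\begin{equation}\label{many}
\Rop\big(H_{n_j}[K_j]\big)\geq (1+c)\Big(\Rop(H_{n_j})+n_j\Rop(K_j)\Big)\,.
\end{equation}
The $K_j$ can be chosen in either of the following ways:
\begin{itemize}
\item each $K_j$ is one of the prime links $H_k$;
\item each $K_j$ is a knot.
\end{itemize}
In both cases there are non-split links $L_j$, each with a marked component, such that $\Rop(L_j)\leq\Rop(K_j)^3$ and
\begin{equation}\label{one}
\Rop(L_j\#K_j)\geq \Rop(L_j)+(1+c)\Rop(K_j)\,.
\end{equation}
\end{main}

So~\eqref{conj} is false for links, and it remains false if $4\pi-4$ is replaced by any real number: the excess in~\eqref{one} is at least $c\Rop(L_j)^{1/3}$. As always for links, the sum in~\eqref{one} is taken along specified components. With the first choice of $K_j$, instead, \eqref{many} simply compares a link with its prime factors.

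The reason for the failure is lack of space. The components of $H_n$ have to stay close to each other, and there is no room for $n$ tight copies of $K$ next to them. Many copies must then be stretched, and the point is to find links $K$ for which stretching has a definite price. For the links $H_k$ this is elementary. For knots it is the main work of the paper, and we obtain it by a concentration-compactness argument in the sense of Lions~\cite{Lions}.

In a composite knot the factors can be put in a row, so they do not compete for space. In fact, the tools developed for Theorem~\ref{A} also give the following.

\begin{main}[Asymptotic subadditivity for knots]\label{B}
For every $\eta>0$ there is $C_\eta$ such that, for every $n$ and all knots $K_1,\dots,K_n$,
\[
\Rop(K_1\#\cdots\#K_n)\leq (1+\eta)\sum_{i=1}^n\Rop(K_i)+C_\eta\, n\,.
\]
\end{main}

Hence nothing like~\eqref{many} can happen for sums of long knots. We stress that we do not decide whether the exact inequality~\eqref{conj} holds when both $L_1$ and $L_2$ are knots.

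The paper is organised as follows. Section~\ref{sec:prelim} contains two estimates related to the four-thirds power law, and two lemmas which allow us to cut and reconnect thick knots. Theorem~\ref{A} is proved in Section~\ref{sec:proof}, and Theorem~\ref{B} in Section~\ref{sec:knots}.

\section{Preliminary results}\label{sec:prelim}

All links are tame and oriented. We use these facts from~\cite[Sections~1 and~2]{CKS}. Every link type has a tight representative. A thick link $\gamma$ is $C^{1,1}$, has curvature at most $1$, and its open normal unit tube is embedded. Two points $x,y\in\gamma$ with $|x-y|<2$ are joined by an arc of $\gamma$ of length at most $\frac\pi2|x-y|$. Since the tube around an arc has volume $\pi$ times its length, for every ball $B$ of radius $t$ we have
\begin{equation}\label{pack}
\len(\gamma\cap B)\leq \frac 43\,(t+1)^3\,.
\end{equation}

\subsection{The four-thirds power law}

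Bounds of the following order go back to~\cite{CKS98,DE}; see~\cite{Klotz} for the constants in the case of $H_n$. We include a short construction.

\begin{lem}\label{torus}
There is $C_0$ such that $\Rop(H_n)\leq C_0n^{3/2}$ for every $n\geq 2$, and such that the torus knot $T(p,p+1)$ has ropelength at most $C_0p^{3/2}$ whenever $p=4k^2$.
\end{lem}
\begin{proof}
Let $P:\R/p\Z\to\mathbb C$ run counterclockwise, with unit speed, along a simple closed lattice polygon through all the points of a $2k\times 2k$ block of $\Z^2$ containing $0$, with $P(0)\in\Z^2$. Then $|P|\leq 3k$, and for each $t$ the $p$ points $P(m+t)$ are at mutual distance at least $1/\sqrt2$. Fix a smooth $\chi:[0,2\pi]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $2\pi$. Set $z_m(\theta)=e^{i\theta}P(m+\chi(\theta))$, and consider the strands
\[
\theta\mapsto \Big(\big(6k+\operatorname{Re} z_m(\theta)\big)e^{i\theta},\ \operatorname{Im} z_m(\theta)\Big)\in\mathbb C\times\R\,,\qquad m=1,\dots,p\,.
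\]
They form the closure of a full twist followed by a cyclic shift, which is $T(p,p+1)$ up to reflection. With $\chi\equiv0$ they form $H_p$.

The first and second derivatives of the strands are bounded by $Ck$. Two points whose angles differ by $\delta\in[0,\pi]$ are at distance at least $k\delta/C$. If they are not joined by an arc spanning that angle, their distance is also at least $1/\sqrt2-Ck\delta$, hence at least $1/C$. By~\eqref{thick}, the thickness is then bounded below independently of $k$, while the length is at most $Cpk$. For general $n$, delete components from a suitable $H_p$.
\end{proof}

We will need a measure of complexity which changes little when strands are reconnected. Let $b(L)$ be the least number of oriented band moves turning $L$ into an unlink. A band move changes $b$ by at most $1$, a crossing change by at most $2$, and $b$ is subadditive under split union. The oriented smoothing of a crossing is a band move, so $b(L)$ does not exceed the number of crossings of any diagram of $L$. Finally, if $K$ is a knot, capping off the unlink gives a connected orientable surface in the $4$-ball bounded by $K$, of genus at most $b(K)/2$. Kronheimer and Mrowka~\cite{KM} proved that the smooth slice genus of $T(p,q)$ is $(p-1)(q-1)/2$. Therefore
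\begin{equation}\label{km}
b\big(T(p,p+1)\big)\geq p(p-1)\,.
\end{equation}

The next lemma is a local form of the estimate of Buck and Simon~\cite{BS}, and the proof is theirs.

\begin{lem}\label{bs}
There is $C_1$ with the following property. Let $\gamma$ be a thick link of length $\ell$, and suppose that no ball of radius $\rho$ contains more than $M\geq 1$ units of its length. Then
\[
b(\gamma)\leq C_1\,\ell\,\big(M^{1/3}+\ell\rho^{-2}\big)\,.
\]
In particular, $b(L)\leq C_1\Rop(L)^{4/3}$ for every link $L$.
\end{lem}
\begin{proof}
The number of crossings of a projection of $\gamma$, averaged over all directions, equals
\[
\frac1{4\pi}\int_\gamma\int_\gamma \frac{|\det(t_x,t_y,e)|}{|x-y|^2}\,dy\,dx\,,\qquad e=\frac{x-y}{|x-y|}\,,
\]
where $t_x$ is the unit tangent at $x$, see~\cite{FH}. By~\eqref{thick}, the determinant is at most $|t_x\times e|\,|t_y\times e|\leq|x-y|^2/4$. So the integrand is at most $\min\{1/4,|x-y|^{-2}\}$. Fix $x$ and set $t=M^{1/3}$. By~\eqref{pack}, summed over dyadic shells, the points with $|x-y|\leq t$ contribute at most $Ct$ to the inner integral. Those with $t<|x-y|<\rho$ contribute at most $M/t^2=t$, and the others at most $\ell\rho^{-2}$. For the last assertion, take $M=\ell$ and let $\rho\to\infty$.
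\end{proof}

\subsection{Cutting and reconnecting}

Cutting a thick knot and reconnecting the ends destroys the thickness near the cuts. We now show that this damage can be repaired cheaply.

\begin{defin}
Let $0<\kappa<1$. A knot $\gamma$ is \emph{$\kappa$-regular} if it consists of finitely many $C^{1,1}$ arcs, each of length at least $\kappa$ and curvature at most $1/\kappa$, and
\begin{equation}\label{chord}
|x-y|\geq\kappa\min\{1,d_\gamma(x,y)\}\qquad\forall\,x,y\in\gamma\,,
\end{equation}
where $d_\gamma$ is the distance along $\gamma$. A point $x\in\gamma$ is \emph{bad} if it is a corner, or if $2\dist(y,T_x\gamma)>|x-y|^2$ for some $y\in\gamma$. Notice that such a $y$ must satisfy $|x-y|<2$.
\end{defin}

\begin{lem}\label{repair}
Given $N\in\N$, $R\geq1$ and $\kappa,\eta\in(0,1)$, there are constants $G$ and $C$ with the following property. Let $Z\subseteq\R^3$ be a finite set with at most $N$ points in every closed ball of radius $G$. Let $\gamma$ be a $\kappa$-regular knot of type $K$, whose bad points all lie within distance $R$ of $Z$. Then
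\[
\Rop(K)\leq(1+\eta)\len(\gamma)+C\,\#Z\,.
\]
\end{lem}
\begin{proof}
We round the corners, and then we inflate the space around $Z$.

\step{1}{Rounding the corners.}
By~\eqref{chord}, the one-sided unit tangents at a corner satisfy $|t_-+t_+|\geq 2\kappa$. Let $e$ be the direction of $t_-+t_+$. Within arclength $\kappa^2/2$ of the corner the unit tangent has component at least $\kappa/2$ along $e$, so this piece of $\gamma$ is a graph with slope at most $2/\kappa$. The rest of $\gamma$ is at distance at least $\kappa^3/2$ from the corner.

Over an interval around the corner, of length a small multiple of $\kappa^4$, replace the graph by the cubic with the same boundary values and derivatives. This only changes $\gamma$ within distance $\kappa^3/10$ of the corner, and it preserves the knot type. After doing so at all corners, we have a $C^{1,1}$ knot which satisfies a curvature bound and~\eqref{chord}, with new constants depending only on $\kappa$. By~\eqref{thick}, its thickness is at least some $\kappa_1=\kappa_1(\kappa)\in(0,1)$. The corners were $\kappa^2$-separated, so there were at most $C\,\#Z$ of them, and the length has grown by at most $C\,\#Z$. We call the new knot $\gamma$ again. Its bad points lie within distance $R+3$ of $Z$.

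\step{2}{The inflating map.}
Let $\eps>0$ be small, depending only on $\eta$. For $\Theta>1$ large enough there is a smooth non-increasing function $\lambda_0$, equal to $1/\kappa_1$ on $[0,1]$ and to $1$ on $[\Theta,\infty)$, such that
\[
t|\lambda_0'(t)|+t^2|\lambda_0''(t)|\leq\eps\lambda_0(t)\,.
\]
Indeed, it is enough to let $\log\lambda_0$ be a slowly varying function of $\log t$. Set $G=(3\Theta)^{2N}(R+3)$.

Start with the closed balls of radius $R+3$ centred at the points of $Z$. Whenever the $\Theta$-dilates of two balls meet, replace both by the $3\Theta$-dilate of the larger one, which contains them. A ball made from $k$ of the original ones has radius at most $(3\Theta)^{k-1}(R+3)$. Hence, inductively, the assumption on $Z$ gives $k\leq N$ at all times. We end up with at most $\#Z$ balls $B(p_i,\varrho_i)$, with $4\leq \varrho_i\leq G$, which cover the bad points and whose $\Theta$-dilates are disjoint. On the $i$-th dilate set
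\[
\lambda(x)=\lambda_0\big(|x-p_i|/\varrho_i\big)\,,\qquad \Phi(x)=p_i+\lambda(x)(x-p_i)\,,
\]
and elsewhere set $\lambda=1$ and $\Phi(x)=x$. Then $\Phi$ is a diffeomorphism isotopic to the identity. With an absolute constant $C'$, it satisfies
\[
|D\Phi-\lambda\,{\rm Id}|\leq\eps\lambda\,,\qquad |D^2\Phi|\leq C'\eps\lambda\,,\qquad|\nabla\lambda|\leq\eps\lambda\,.
\]
In particular, $|\Phi(x)-\Phi(y)|\geq(1-\eps)|x-y|$ for all $x,y$.

\step{3}{The thickness of $\Phi(\gamma)$.}
Let $x,y\in\gamma$. If $|x-y|\geq2$, then $|\Phi(x)-\Phi(y)|\geq2(1-\eps)$, so~\eqref{thick} holds for the image pair with $\tau=1-\eps$. Suppose that $|x-y|<2$, and write $\lambda=\lambda(x)$. Since $\lambda\geq1$ everywhere and $\lambda=1/\kappa_1$ at the bad points, we have $2\dist(y,T_x\gamma)\leq\lambda|x-y|^2$. Taylor's formula gives, after enlarging $C'$,
\[
2\dist\big(\Phi(y),T_{\Phi(x)}\Phi(\gamma)\big)\leq(1+C'\eps)\lambda^2|x-y|^2\,,\qquad
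|\Phi(x)-\Phi(y)|\geq(1-C'\eps)\lambda|x-y|\,.
\]
Thus the thickness of $\Phi(\gamma)$ is at least $1/(1+\eta)$ if $\eps$ is small enough. By~\eqref{pack}, rescaled, the part of $\gamma$ moved by $\Phi$ has length at most $C\,\#Z$, and it is stretched at most by the factor $1/\kappa_1$. A dilation by $1+\eta$ concludes the proof.
\end{proof}

\begin{lem}\label{split}
Given $s\geq 1$ and $\kappa,\eta\in(0,1)$, there is a constant $C$ with the following property. Let $\gamma$ be a thick knot, and let $S$ be a round sphere of radius $r\geq6s$ which meets $\gamma$ transversally in $2s$ points, at mutual distance at least $\kappa$. Let $\ell'$ and $\ell''$ be the lengths of $\gamma$ inside and outside $S$. Then there are knots $K'$ and $K''$ such that
\begin{gather}
\Rop(K')\leq(1+\eta)(\ell'+10sr)+C\,,\qquad \Rop(K'')\leq(1+\eta)(\ell''+10sr)+C\,,\label{splitlen}\\
b(\gamma)\leq b(K')+b(K'')+10s^2\,.\label{splitb}
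\end{gather}
\end{lem}
\begin{proof}
Assume that $S$ is centred at the origin, and set $Z=\gamma\cap S$.

\step{1}{Connecting arcs on the sphere.}
We claim that any two points $q,q'\in Z$ are joined by an open family of circular arcs in $S$ which stay at distance at least $\kappa/(2s)$ from the other points of $Z$.

Let $\iota$ be the inversion in the unit sphere centred at $q$, so that $|\iota x-\iota y|=|x-y|/(|x-q|\,|y-q|)$. It maps $S$ to a plane, and the circular arcs from $q'$ to $q$ to the rays issuing from $\iota q'$. An open set of these rays makes an angle larger than $\pi/(2s)$ with all the $2s-2$ vectors $\iota q''-\iota q'$, where $q''\in Z\setminus\{q,q'\}$. If $\iota x$ lies on such a ray, then
\[
s\,|\iota x-\iota q''|\geq\max\big\{|\iota q''-\iota q'|,\,|\iota x-\iota q'|\big\}\,.
\]
This gives $s|x-q''|\,|q-q'|\geq\kappa\max\{|x-q|,|x-q'|\}\geq\kappa|q-q'|/2$, as claimed.

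Number cyclically the $s$ arcs of $\gamma$ inside $S$. Let $\omega_i'$ be a circular arc as above, joining the end of the $i$-th one to the beginning of the next. Define $\omega_i''$ in the same way for the arcs outside $S$. We can take these $2s$ arcs on distinct circles and in general position, so any two of them meet at most twice.

\step{2}{The two knots and their length.}
Let $\gamma'$ consist of the part of $\gamma$ inside $S$, the radial projections of the $\omega_i'$ to the spheres of radius $r+3i$, and the $2s$ radial segments joining their ends to $Z$. Define $\gamma''$ from the part outside $S$ in the same way, using $\omega_i''$ and the radii $r-3i$. These are knots, and we call $K'$ and $K''$ their types. Each projected arc has length at most $3\pi r\leq 10r$.

Both knots are $\kappa'$-regular, with $\kappa'$ depending only on $\kappa$ and $s$. The bounds on the length and curvature of the pieces are clear, because the points of $Z$ are $\kappa$-separated. To check~\eqref{chord}, we use the identity
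\begin{equation}\label{polar}
|x-y|^2=\big(|x|-|y|\big)^2+|x|\,|y|\,\bigg|\frac x{|x|}-\frac y{|y|}\bigg|^2\,.
\end{equation}
Two close points of the retained part of $\gamma$ are joined by a short arc of $\gamma$. If this arc leaves the retained part, it contains two points of $Z$, so its length is at least $\kappa$. This gives~\eqref{chord} for such pairs. If $x$ is in the retained part and $y$ is on the radial segment with foot $q$, then~\eqref{polar} gives $2|x-y|^2\geq|x-q|^2+|q-y|^2$, and we are back to the previous case. Each projected arc is at distance at least $3$ from the retained part and from the other projected arcs. It is circular, its ends are at least $\kappa/2$ apart, and it meets its own two segments orthogonally. By~\eqref{polar} and Step~1 it is at distance at least $\kappa/(4s)$ from the other segments. Finally, different segments are at least $\kappa/2$ apart.

Let now $x$ be a point of $\gamma'$ or $\gamma''$ at distance more than $3s+2$ from $Z$. Within distance $2$ of $x$, the knot is contained either in $\gamma$ or in a circle of radius larger than $1$. So $x$ is not bad, and Lemma~\ref{repair} with $N=2s$ gives~\eqref{splitlen}.

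\step{3}{The validity of~\eqref{splitb}.}
This step is purely topological. Thicken $S$ to a shell $S\times[0,2s+1]$, with the height increasing outwards, which $\gamma$ crosses in the vertical segments over $Z$. Perform band moves along thin vertical strips lying over $\omega_i'$ at height $i$, and over $\omega_i''$ at height $2s+1-i$. Each strip joins two oppositely oriented strands and misses the others, so these are $2s$ oriented band moves.

The result is the union of a copy of $K'$ at heights up to $s$, a copy of $K''$ at heights from $s+1$ on, and a link $J$ made of $2s$ vertical segments and $2s$ horizontal arcs. Squeeze $J$ vertically into $S\times(s,s+1)$. In this process its horizontal arcs pass through those of $K'$ and $K''$ at most $2s^2$ times, and nothing else collides. We obtain the split union of $K'$, $K''$ and $J$, and the projection of $J$ to $S$ has at most $4s^2$ crossings. Therefore $b(\gamma)\leq 2s+4s^2+4s^2+b(K')+b(K'')$.
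\end{proof}

\section{Failure of subadditivity}\label{sec:proof}

In this section we prove Theorem~\ref{A}. What we need from the summands is that they cannot be stretched for free.

\begin{defin}
Let $K_j$ be link types with $v_j:=\Rop(K_j)\to\infty$. We say that the sequence is \emph{cohesive} if there is $d_0>0$ such that, for every $d\in(0,d_0]$ and all sufficiently large $j$, each thick link $\gamma$ of type $K_j$ satisfies
\[
\diam\gamma\geq d\,v_j\quad\Longrightarrow\quad\len(\gamma)\geq\Big(1+\frac d6\Big)v_j\,.
\]
\end{defin}

\begin{prop}\label{links}
A subsequence of the links $H_k$ is cohesive.
\end{prop}

\begin{prop}\label{knots}
There exists a cohesive sequence of knots.
\end{prop}

Let us first derive the theorem from these two propositions. Here and below we use that two linked curves have intersecting convex hulls, since otherwise a plane would separate them.

\begin{proof}[Proof of Theorem~\ref{A}]
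Let $K_j$ be either of the two cohesive sequences. Fix $d\leq\min\{d_0,1/10\}$ such that $5C_0\sqrt d\leq1/24$. For large $j$, write $K=K_j$ and $v=v_j$, and set
\[
n=\lceil 22\,d^3v^2\rceil\,.
\]
Then $\sqrt n\leq5d^{3/2}v$, so Lemma~\ref{torus} gives
\begin{equation}\label{base}
\Rop(H_n)\leq 5C_0\,d^{3/2}\,nv\leq\frac d{24}\,nv\,.
\end{equation}

Take a thick link of type $H_n[K]$. Since the components of $H_n$ are unknotted, it is the disjoint union of $n$ thick sublinks $\Gamma_1,\dots,\Gamma_n$ of type $K$, whose marked components are pairwise linked. Each $\Gamma_i$ has length at least $v$. Let $N$ be the number of those with diameter less than $dv$. Their convex hulls meet pairwise, so they all lie in one ball of radius $2dv$. By~\eqref{pack}, for large $j$,
\[
Nv\leq\frac43\,(2dv+1)^3\leq11\,d^3v^3\,,
\]
that is, $N\leq n/2$. The remaining sublinks have length at least $(1+d/6)v$. Together with~\eqref{base}, this yields
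\[
\Rop\big(H_n[K]\big)\geq\Big(1+\frac d{12}\Big)nv\geq\Big(1+\frac d{48}\Big)\big(\Rop(H_n)+nv\big)\,,
\]
which is~\eqref{many} with $c=d/48$.

Let now $L^i$ be obtained from $H_n$ by summing $K$ to the first $i$ components. This link is non-split, because its components are connected to each other by non-zero linking numbers. Since $L^0=H_n$ and $L^n=H_n[K]$, by~\eqref{many} there is a first index $i<n$ such that $\Rop(L^{i+1})\geq\Rop(L^i)+(1+c)v$. For this index,
\[
\Rop(L^i)\leq\Rop(H_n)+(1+c)nv\leq2nv\leq v^3\,.
\]
We take $L_j=L^i$, with the $(i+1)$-th component of $H_n$ marked.
\end{proof}

\subsection{The case of torus links}

\begin{proof}[Proof of Proposition~\ref{links}]
Set $h(k)=\Rop(H_k)$. Deleting any component from $H_k$ gives $H_{k-1}$, so $h$ is non-decreasing. Moreover $2\pi k\leq h(k)\leq C_0k^{3/2}$, by Fenchel's theorem and Lemma~\ref{torus}. As $h$ does not grow exponentially, $h(k-1)/h(k)\to1$ along a subsequence.

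Let $\gamma$ be a thick link of type $H_k$, and let $D$ be the largest diameter of its components. Their convex hulls meet pairwise, so $\diam\gamma\leq2D$. A component of diameter $D$ has length at least $2D$, and the other components form a thick link of type $H_{k-1}$. Hence
\[
\len(\gamma)\geq h(k-1)+\diam\gamma\,,
\]
and the subsequence is cohesive.
\end{proof}

\subsection{The case of knots}

In a knot there is no component to delete. We select instead knots which are asymptotically extremal for the estimate $b\leq C\Rop^{4/3}$. Since the exponent is larger than $1$, such knots cannot afford to keep any part of their rope away from the rest.

\begin{proof}[Proof of Proposition~\ref{knots}]
Define
\[
A:=\lim_{t\to\infty}\ \sup\bigg\{\frac{b(K)}{\Rop(K)^{4/3}}:\ K\hbox{ is a knot},\ \Rop(K)\geq t\bigg\}\,.
\]
By Lemma~\ref{bs}, Lemma~\ref{torus} and~\eqref{km}, we have $0<A\leq C_1$. Choose knots $K_j$ with $v_j=\Rop(K_j)\to\infty$ and $b(K_j)/v_j^{4/3}\to A$. Recall that $b$ is bounded on knots of bounded ropelength. So, for any knots $K_j'$ and any $\alpha\geq0$,
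\begin{equation}\label{useA}
\limsup_j\frac{\Rop(K_j')}{v_j}\leq \alpha\quad\Longrightarrow\quad\limsup_j\frac{b(K_j')}{v_j^{4/3}}\leq A\,\alpha^{4/3}\,.
\end{equation}

We claim that $K_j$ is cohesive, with $d_0=\min\{(A/2C_1)^3,\,1/10\}$. If not, then for some $d\leq d_0$ and along a subsequence there are thick knots $\gamma_j$ of type $K_j$ with
\[
\diam\gamma_j\geq d\,v_j\,,\qquad \len(\gamma_j)<\Big(1+\frac d6\Big)v_j\,.
\]
Translate them so that $0\in\gamma_j$, and let $\mu_j$ be the length measure on the rescaled curve $\gamma_j/v_j$. These measures are supported in the unit ball. Up to a further subsequence they converge weakly to a measure $\mu$, whose total mass $m$ satisfies
\begin{equation}\label{mass}
1\leq m\leq1+\frac d6\,.
\end{equation}
Let $a=\max_x\mu(\{x\})$, and let $p$ be a point where the maximum is attained.

\step{1}{One has $a\geq d$.}
For $\rho>0$, set $a(\rho)=\sup_x\mu(\overline B(x,\rho))$. By compactness, $a(\rho)\to a$ as $\rho\to0$, and every ball of radius $\rho v_j$ contains at most $(a(\rho)+o(1))v_j$ units of length of $\gamma_j$. Apply Lemma~\ref{bs} with this radius, divide by $v_j^{4/3}$ and let $j\to\infty$. We get $A\leq C_1m\,a(\rho)^{1/3}$. Since $m\leq2$, letting $\rho\to0$ gives $a\geq(A/2C_1)^3\geq d$.

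\step{2}{One has $m-a\geq d$.}
The orthogonal projection of $\gamma_j/v_j$ on a suitable line is an interval of length at least $d$. The open ball $B(p,\rho)$ projects on an interval of length $2\rho$. Hence $\mu_j(\R^3\setminus B(p,\rho))\geq d-2\rho$. This set is closed, so the same bound holds for $\mu$, and we let $\rho\to0$.

\step{3}{One has $a^{4/3}+(m-a)^{4/3}\geq1$.}
Fix $\eta\in(0,1)$, and choose $\rho<d/5$ such that $\mu(\overline B(p,2\rho)\setminus\{p\})<\eta$. Parametrise $\gamma_j$ by arclength, and set $f(t)=|\gamma_j(t)-v_jp|$. For large $j$, the part of $\gamma_j$ where $\rho v_j\leq f\leq2\rho v_j$ has length at most $\eta v_j$. Since $|f'|\leq1$, the area formula gives
\[
\int_{\rho v_j}^{2\rho v_j}\#f^{-1}(r)\,dr\leq\eta v_j\,.
\]
So $\#f^{-1}(r)\leq2\eta/\rho$ for a set of radii $r\in[\rho v_j,2\rho v_j]$ of measure at least $\rho v_j/2$. Put $\kappa=\rho/32$. The values taken by $f$ at points where $|f'|\leq4\kappa$ form a set of measure at most $4\kappa\len(\gamma_j)\leq\rho v_j/4$. We can then pick a radius $r_j$ in the first set and not in the second.

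The sphere $S_j$ with centre $v_jp$ and radius $r_j$ meets $\gamma_j$ transversally, in $2s_j\leq2\eta/\rho$ points. We have $s_j\geq1$, because $a>0$ and $\diam\gamma_j>4\rho v_j$. These points are at mutual distance at least $\kappa$. Otherwise two of them would be joined by an arc of length less than $2\kappa$, on which $f'$ vanishes somewhere by Rolle's theorem. On that arc $|f''|\leq1+1/f\leq2$, so $|f'|\leq4\kappa$ at its ends, against the choice of $r_j$.

For large $j$, the lengths of $\gamma_j$ inside and outside $S_j$ are at most $(a+\eta)v_j$ and $(m-a+\eta)v_j$. Moreover $10s_jr_j\leq20\eta v_j$. Since $s_j$ is bounded and $r_j\to\infty$, Lemma~\ref{split} applies with a constant independent of $j$. It provides knots $K_j'$ and $K_j''$ such that $b(K_j)\leq b(K_j')+b(K_j'')+C$ and
\[
\Rop(K_j')\leq(1+\eta)(a+21\eta)v_j+C\,,\qquad\Rop(K_j'')\leq(1+\eta)(m-a+21\eta)v_j+C\,.
\]
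By~\eqref{useA} we deduce
\[
A\leq A(1+\eta)^{4/3}\Big((a+21\eta)^{4/3}+(m-a+21\eta)^{4/3}\Big)\,,
\]
and the claim follows as $\eta\to0$.

\step{4}{Conclusion.}
Let $y=\min\{a,m-a\}$. By Steps~1 and~2 we have $y\geq d$. By~\eqref{mass} we have $y\leq m/2\leq 61/120<(4/5)^3$. Step~3 then gives
\[
m-y\geq\big(1-y^{4/3}\big)^{3/4}\geq1-y^{4/3}\geq1-\frac45\,y\,.
\]
Therefore $m\geq1+d/5$, which contradicts~\eqref{mass}.
\end{proof}

\section{Sums of knots}\label{sec:knots}

We finally show that the percentage excess in~\eqref{many} is a feature of links only. The proof is a plain splicing, followed by Lemma~\ref{repair}.

\begin{proof}[Proof of Theorem~\ref{B}]
We may assume that $\eta<1$. Let $\gamma_i$ be a tight knot of type $K_i$. Place the $\gamma_i$ one above the other, each with a longest chord on the vertical axis. The ends of this chord are then the lowest and the highest point of $\gamma_i$, and they are at least $2$ apart. Leave a gap of height $W\geq 20$, to be chosen, between consecutive knots. Rotate the knots about the axis so that the horizontal tangents at the two ends of each gap are opposite. Let $Z$ be the set of the ends of the gaps.

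Consider one gap. Choose coordinates and an arclength parameter so that the top of the lower knot $\gamma$ is $\gamma(0)=0$, with $\gamma'(0)=e_1$. Remove the arc $\gamma((-\frac1{10},\frac1{10}))$, and join $\gamma(\pm\frac1{10})$ to $(\pm1,0,3)$ by two segments. Do the symmetric construction at the bottom of the upper knot, and connect the free ends by two vertical segments, at distance $2$ from each other. Doing this in every gap, we obtain a knot $\widetilde\gamma$ of type $K_1\#\cdots\#K_n$, with
\[
\len(\widetilde\gamma)\leq\sum_{i=1}^n\Rop(K_i)+(2W+2)\,n\,.
\]

This knot is $\kappa$-regular for an absolute constant $\kappa$. The only point to check is~\eqref{chord} between $\gamma$ and one of the slanted segments, say with foot $q=\gamma(\frac1{10})$. The height of $q$ is at least $-1/200$. So a point $y$ of the segment with $|y-q|\geq1/10$ has height more than $1/20$, while $\gamma$ lies at non-positive heights. If instead $|y-q|<1/10$, then every $x\in\gamma$ with $|x-y|<1/10$ belongs to $\gamma([-\frac12,\frac12])$. Hence $x-q$ makes an angle at most $1/2$ with the line $\R e_1$, while $y-q$ makes an angle larger than $1$ with it. Thus $|x-y|$ is comparable to $|x-q|+|q-y|$, and~\eqref{chord} follows.

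All the bad points of $\widetilde\gamma$ lie within distance $6$ of $Z$. Let $G$ be given by Lemma~\ref{repair} for $N=2$, $R=6$ and these $\kappa$ and $\eta$, and take $W=2G+20$. Then each closed ball of radius $G$ contains at most two points of $Z$. Since $\#Z\leq2n$ and $W$ depends only on $\eta$, Lemma~\ref{repair} gives the result.
\end{proof}

\end{document}
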